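\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\K}{\mathsf K}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{\mathrm{ng}}
\newcommand{\hh}[1]{\langle #1\rangle}

\title{IDLA forests: finite trees and convergence to the Brownian web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The IDLA forest records the last step of every particle in internal diffusion limited aggregation with Poisson sources on a hyperplane of $\Z^d$. We prove that all its trees are finite, for every $d\ge2$ (Theorem~\ref{th:finite}). For $d=2$, we prove that the forest converges under diffusive scaling to the Brownian web (Theorem~\ref{th:web}, the main result), that its branches are straight, and that a source is the root of a tree of height at least $n$ with probability of order $n^{-1/2}$ (Theorem~\ref{th:tail}). The main tool is an exact formula for the failure of the Abelian property, which shows that a branch forgets the aggregate lying below it.
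\end{abstract}

\section{Introduction}

Internal diffusion limited aggregation (IDLA) grows a cluster by releasing random walks one after the other from inside it. Each walk settles at the first vacant site it meets. The model goes back to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}. Its shape is well understood. With one source it is a ball \cite{LBG}, up to logarithmic errors \cite{AG,JLS}, and there are analogous results on cylinders \cite{LS,BSY} and for sources on a hyperplane \cite{CCR,CCPR24}. These works concern the set of occupied sites, which has the \emph{Abelian property}: its law does not depend on the order of the particles.

Much less is known about the genealogy of the cluster. Joining each site to the one from which its particle arrived gives a tree for one source, and a forest for several. Chenavier, Coupier and Rousselle \cite{CCR} constructed the forest with sources on a line of $\Z^2$, as a translation invariant model for the tree far from its root. With Penner \cite{CCPR}, they extended the construction to every dimension and proved ergodicity. The geometry of the forest remained open, and \cite{CCR} puts forward conjectures on the finiteness of its trees, the straightness of its branches and its scaling limit. The difficulty is that the forest is not Abelian, and that a branch is built by many particles, each of which feels the whole aggregate.

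We answer these three questions: the first in every dimension, and the other two in the plane, where they were asked.

\subsection*{The forest and its branches}

The \emph{level} of $x\in\Z^d$ is $x_1$, and the sources are the sites of $\HH=\{x_1=0\}$. Each source emits particles at the times of a Poisson process of rate one. A particle performs instantaneously a simple random walk until it meets a vacant site $x$, which it occupies. We call $\tau(x)$ the time at which this happens. The previous position of the walk is the \emph{parent} of $x$; if the walk made no step, $x$ is a \emph{root}. This makes sense when only the sources of $\HH_M=\HH\cap[-M,M]^d$ are used. The parent of each site stabilizes as $M\to\infty$ \cite{CCR,CCPR} (see also Section~\ref{s:compare}), and the limit is the \emph{IDLA forest}.

The \emph{branch} of $x$ is the path formed by $x$, its parent, the parent of its parent, and so on. We write $\mathcal T$ for the tree rooted at the origin, which is empty if the origin is not a root. Its \emph{height} is $\sup_{x\in\mathcal T}|x_1|$.

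\subsection*{Main results}

\begin{theorem}[Finiteness of the trees]\label{th:finite}
Let $d\ge2$. Almost surely, every branch ends at a root and every tree is finite. Moreover $\PP(\mathcal T\text{ has height at least }m)\le C(\log m)^{-1/2}$ for $m\geq 2$.
\end{theorem}

Now let $d=2$, and call $x_2$ the \emph{ordinate} of $x$. For a branch $\gamma$ started at level $a\ge j$, let $X_j(\gamma)$ be the ordinate of its first visit to level $j$. Given $\sigma>0$ and $n\geq 1$, we attach to a branch started at level $a\ge0$ the path
\[
t\longmapsto \frac{X_{-nt}(\gamma)}{\sigma\sqrt n},\qquad t\ge -a/n,
\]
interpolated linearly and kept constant for $t\ge0$. Let $\mathcal W_n$ be the closure of the set of all these paths. Let $\mathcal W$ be the Brownian web run up to time $0$. It is the closure of a family of coalescing standard Brownian motions, started from a countable dense set of space-time points with negative time and frozen at time $0$. Both are random compact sets of paths, for the Hausdorff topology of Fontes, Isopi, Newman and Ravishankar \cite{FINR}.

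\begin{theorem}[Scaling limit]\label{th:web}
Let $d=2$. There is $\sigma\in(0,\infty)$ such that $\mathcal W_n$ converges in distribution to $\mathcal W$.
\end{theorem}

\begin{theorem}[Straightness and height]\label{th:tail}
Let $d=2$.
\begin{enumerate}
\item For every $\eps>0$, almost surely for all large $n$, the branch of $(n,0)$ stays within distance $n^{1/2+\eps}$ of the first coordinate axis.
\item There are $c,C>0$ such that $cn^{-1/2}\le\PP(\mathcal T\text{ has height at least }n)\le Cn^{-1/2}$ for $n\geq1$.
\end{enumerate}
\end{theorem}

The constant $\sigma$ is not explicit. We prove nothing about the single-source tree, where the reflection symmetry used below to center the branches is missing in most directions.

\subsection*{Strategy for proving Theorem~\ref{th:web}}

Exchanging two consecutive particles changes the forest only when both leave the aggregate at the same site $x$, and then it changes only the parent of $x$. This is one link of the \emph{chains of changes} of \cite{CCR}. We do not follow the chains; we average over them. Given $x$, the law of its parent hardly depends on where the particle came from, by a boundary Harnack inequality. So an extra particle released at distance $r$ perturbs each step of a branch by about $r^{-2}$. Given the aggregates, the steps are independent choices, so these perturbations add up in $\ell^2$ rather than in $\ell^1$, as in the influence inequality of O'Donnell and Servedio \cite{OS}. The total is about $r^{-3/2}$, which is summable along a line. Hence, a little above the current aggregate, the law of a branch no longer depends on the shape of that aggregate (Theorem~\ref{th:memory}).

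Together with planarity, this lets us cut branches into almost independent pieces, and gives an invariance principle. The cuts cost a power of $\log n$, so they cannot show that $\sigma>0$, nor that close branches really merge. For these two points we modify the forest locally and apply Theorem~\ref{th:memory} at two different scales.

\subsection*{Comparison with other stationary growth models}

Finiteness of the trees is known for stretched IDLA \cite{BKP}, whose walks are directed, for the stationary Eden model \cite{AP}, and for the stationary Hastings--Levitov model \cite{BPT}. As in \cite{AP}, we use mass transport to show that a tree is thin. The extra input needed here is an energy estimate for the boundary of the aggregate, based on a variant of the excess height of \cite{LS}.

Convergence to the Brownian web is known for the directed spanning forest \cite{CSST}, which has a renewal structure, and for the harmonic measure flow of Hastings--Levitov(0) \cite{NT,CLPZ}, which is a composition of independent maps. Neither structure is available for IDLA. Our last step, from a density bound to the convergence of all paths, follows the idea of \cite{NRS}.

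\subsection*{Organization of the paper}

Section~\ref{s:cyl} reduces the problem to a cylinder. Theorem~\ref{th:finite} is proved in Section~\ref{s:finite}. From then on $d=2$. Section~\ref{s:memory} establishes the loss of memory, Section~\ref{s:clt} treats finitely many branches, and Section~\ref{s:web} proves Theorems~\ref{th:web} and~\ref{th:tail}. The Appendix contains the fluctuation bound for the aggregate.

\section{The aggregates on a cylinder}\label{s:cyl}

Given a large parameter $n$, a quantity is \emph{negligible}, written $\negl(n)$, if it is $O(n^{-K})$ for every $K$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. The letters $L$ and $w$ denote numbers of the form $(\log n)^C$, and the exponent in $L=L(n)$ may increase from line to line. Replacing $n$ by a power of $n$ does not affect these notions. We write $A=(1\pm\eps)B\pm\eta$ for $|A-B|\le\eps B+\eta$. Distances are in the sup norm, and $\Delta=P-I$, where $P$ is the transition operator of the walk. The standard estimates on random walks and discrete harmonic functions that we use can be found in \cite{LL}.

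\subsection{Results}

On $\C_N=\Z\times(\Z/N\Z)^{d-1}$, the parameter is $N$. We consider two processes, with sources of intensity $\mu$.
\begin{itemize}
\item The \emph{two-sided} process has $\mu=\1_\HH$. We set $\hh x=|x_1|$.
\item The \emph{one-sided} process has $\mu=\frac12\1_\HH$, and all sites with $x_1\le0$ are initially occupied. We set $\hh x=\max(x_1,0)$.
\end{itemize}
Let $S_a=\{x:\hh x\le a\}$. For an integer $h\geq 0$, the one-sided process started from $S_h$ is a translate of the one started from $S_0$, since particles first reach level $h$ at a uniform site.

Let $A_t$ be the aggregate at time $t$. Let $G_A$ be the Green function of the walk killed outside $A$, and $g_A=G_A\mu$. An edge $e=(y,x)$ with $y\in A$ and $x\notin A$ is added at rate $\lambda_A(e)=g_A(y)/(2d)$. The site $x$ is added at rate $\lambda_A(x)=\mu(x)+\sum_{e=(y,x)}\lambda_A(e)$. The total rate is constant. We use three facts.
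\begin{itemize}
\item[(F1)] Given $(A_t)_{t\ge0}$, the parents are independent. The site $x$ uses $e$ with probability $p(e)=\lambda_A(e)/\lambda_A(x)$, where $A$ is the aggregate just before $\tau(x)$.
\item[(F2)] The function $g_A$ increases with $A$, and $-\Delta g_A=\mu$ in $A$. In particular $g_A(x)\ge g_A(y)/(2d)$ for neighbours $x,y\in A$. For integers $k\geq 0$, $g_{S_k}(x)=d(k+1-\hh x)_+$.
\item[(F3)] When the same walks are used (the natural coupling of \cite{CCR}), adding particles or initial sites increases all the aggregates. Discarding particles along their way decreases them.
\end{itemize}
If $\delta(x)$ is the distance from $x$ to the half-cylinder beyond a given face of $S_k$, and $k\le N$, the reflection principle gives
\begin{equation}\label{e:green}
G_{S_k}(x,y)\le \frac{C\delta(x)}{(1+|x-y|)^{d-1}}\min\Big(1,\frac{\delta(y)}{1+|x-y|}\Big).
\end{equation}

A set $A$ is \emph{$(a,w)$-flat} if $S_{a-w}\subset A\subset S_{a+w}$. By (F2), we then have
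\begin{equation}\label{e:rates}
|g_A(x)-d(a-\hh x)_+|\le Cw\ \text{ for all }x,\qquad \lambda_A(x)\le Cw\ \text{ for }x\notin A.
\end{equation}
It is \emph{$(a,w)$-good} if in addition, when $a\ge w$, each of its sites is joined to $S_{a-w}$ by a path of at most $3w$ steps in $A$. A path is \emph{$w$-tame} if any two of its sites $x,y$ are separated by at most $w(1+|x_1-y_1|)$ steps.

\begin{proposition}\label{p:flat}
Let $w_0$ be a power of $\log N$, and let $A_0$ be $(h,w_0)$-flat with $0\le h\le\sqrt N$. There is $w$ such that w.o.p., for all $t\le\sqrt N$:
\begin{enumerate}
\item[(a)] $A_t$ is $(h+t/2,w)$-flat;
\item[(b)] every branch started in $A_t$, followed until it reaches a root or $A_0$, is $w$-tame;
\item[(c)] $A_t$ is $(h+t/2,w)$-good, provided that $A_0=\emptyset$, or that $A_0$ is $(h,w_0)$-good with $h\ge w_0$.
\end{enumerate}
\end{proposition}

Sharper versions of (a) are known in close settings \cite{LS,CCR,CCPR24}. We give a proof adapted to our hypotheses in the Appendix.

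\subsection{From the cylinder to $\Z^d$}\label{s:compare}

Let $\tau_M$ and $A_t[M]$ be the arrival times and aggregates obtained from the sources of $\HH_M$. By (F3), $\tau_M$ decreases to a limit $\tau$, and the set $A_t=\bigcup_M A_t[M]$ does not depend on the centering of the boxes. Comparing $A_t[M+M']$ with the translates of $A_t[M]$ by $\HH_{M'}$ and letting $M'\to\infty$, we see that $A_t$ has on average at most $t$ sites in each column $\Z\times\{y\}$.

Cut $\Z^d$ into blocks of the form $\Z\times(\text{cube of side }N)$, with a uniform random shift. In the \emph{blocked system}, a particle is discarded if it leaves its block before settling. Given the shift, the blocks are independent. Let $\tau^N$ and $A^N_t$ refer to this system. Projecting the walks of one block also defines a two-sided process on $\C_N$.

\begin{lemma}\label{l:block}
Let $n^{10}\le N\le N(n):=\lceil e^{\log^2n}\rceil$. For every $x$,
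\[
\PP\big(\tau(x)\le n,\ \tau^N(x)\ne\tau(x)\big)\le Cn^6/N .
\]
The same holds if $\tau$ is replaced by the arrival time on the cylinder built from the block of $x$.
\end{lemma}

\begin{proof}
By (F3), the blocked aggregate is contained in the other two. By Proposition~\ref{p:flat}, w.o.p.\ it stays in $S_n$ until time $n+1$. Its rates are then at most $Cn$, and w.o.p.\ each particle of the block makes at most $n^3$ steps. So on average at most $Cn^4/N$ particles per source are discarded. Counting sites per column gives $\PP(x\in A_t\setminus A^N_t)\le Cn^4/N$ for $t\le n+1$. This bounds $\PP(\tau(x)\le n,\ \tau^N(x)>n+1)$. Moreover
\[
\PP\big(\tau(x)<\tau^N(x)\le n+1\big)\le\E\int_0^{n+1}\lambda_{A^N_t}(x)\1_{x\in A_t\setminus A_t^N}\,dt\le Cn^6/N,
\]
where the rate is that of the blocked system. The proof for the cylinder is identical.
\end{proof}

If a site has the same arrival time in two systems, it is created by the same particle, at the first visit of its walk. So it has the same parent. Since $\tau\le\tau_M\le\tau^N$ for large $M$, the lemma shows that arrival times and parents stabilize as $M\to\infty$. The limiting forest is invariant under the translations of $\HH$ and under coordinate reflections, and the cylinder forests converge to it locally as $N\to\infty$. Moreover, for each $K$,
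\begin{equation}\label{e:transfer}
\text{arrival times and parents on $\Z^d$ and on $\C_{N(n)}$ agree in $[-n^K,n^K]^d$ up to probability $\negl(n)$.}
\end{equation}
In particular, w.o.p.\ all branches started in $[-n,n]^d$ are $w$-tame and end at a root. Note that $L(N(n))$ is a power of $\log n$.

\subsection{Local modifications}

\begin{lemma}\label{l:surgery}
Consider the two-sided process on any cylinder, conditioned on its history up to time $t$. Let $e_i=(y_i,x_i)$, $1\le i\le m$, be edges whose heads $x_i$ are distinct and vacant. Assume that $e_i$ has rate at least $\beta$ for the aggregate $A_t\cup\{x_1,\dots,x_{i-1}\}$. Let $\Gamma$ be an event depending on the parents of finitely many sites, other than the $x_i$. For $\delta,B>0$,
\[
\PP\big(\Gamma,\text{ all the $e_i$ are added in }(t,t+\delta]\big)\ge\frac{(\beta\delta/B)^m}{m!}\Big(\PP\big(\Gamma,\ \min_i\tau(x_i)>t+\delta\big)-me^{-B}\Big).
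\]
\end{lemma}

\begin{proof}
Work on $[t,T]$, with $T\to\infty$. The density of a trajectory is a constant times the product of the rates of its jumps. Set $\cE_i=\int_t^{\tau(x_i)}\lambda_{A_s}(x_i)\,ds$, so that $\PP(\cE_i>B)\le e^{-B}$. Consider the trajectories in $\Gamma$ with $t+\delta<\tau(x_i)\le T$ and $\cE_i\le B$ for all $i$. Fix their jumps other than those to the $x_i$. Let $\Pi$ be the product of the rates of these jumps, computed as if all the $x_i$ were added at time $t+\delta$.

By (F2), the density of these trajectories, summed over the parents of the $x_i$, is at most $\Pi\prod_i\lambda_{A_{\tau(x_i)-}}(x_i)$. The change of variables $(\tau(x_i))\mapsto(\cE_i)$ is injective and triangular, with Jacobian the last product. So their total weight is at most $\Pi B^m$.

Now keep the same other jumps, but add $e_1,\dots,e_m$, in this order, during $(t,t+\delta]$. The event $\Gamma$ still holds, and by (F2) the total weight is at least $\Pi(\beta\delta)^m/m!$. Integrate over the other jumps.
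\end{proof}

\section{Proof of Theorem \ref{th:finite}}\label{s:finite}

For a site $v$ of level $s\ge0$, let $T_v$ be the set of sites of level at least $s$ whose branch first meets level $s$ at $v$. These \emph{families} are connected and disjoint.

\begin{proposition}\label{p:die}
For $m\ge2$ and $0\le s\le m$, we have $\PP(T_v\text{ meets level }s+m)\le C(\log m)^{-1/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
We have seen that branches end at roots. If $\mathcal T$ meets level $m$, it contains a source $v$ whose family does. By mass transport from each source to its root, the mean number of such $v$ is $\PP(T_0\text{ meets level }m)$. Using the symmetry $x_1\mapsto-x_1$, we get
\begin{equation}\label{e:height}
\PP(\mathcal T\text{ has height at least }m)\le2\,\PP(T_0\text{ meets level }m).
\end{equation}
So the height is finite. By mass transport again, $\mathcal T$ has on average one site on each level.
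\end{proof}

To prove the proposition, we first bound the irregular part of the aggregate. Let $\mathcal B_t$ be the set of $x\in A_t$ which have a vacant neighbour or satisfy $g_{A_t}(x)\le1$.

\begin{lemma}\label{l:energy}
For the two-sided process on $\C_N$ started from $\emptyset$, we have $\int_0^T\E|\mathcal B_t|\,dt\le C(T+1)|\HH|$.
\end{lemma}

\begin{proof}
Write $A=A_t$, $g=g_A$ and $\Sigma=\sum_{z\in\HH}g(z)$. Let $\mathcal P$ be the set of edges $(x,x^+)$ parallel to the first axis, oriented away from $\HH$, with $x\in A$. Then $|\mathcal P|\le|A|+|\HH|$. The sum of $g(x)-g(x^+)$ over all edges oriented in this way is $2\Sigma$, and the terms with $x\notin A$ are nonpositive. The sum of the squared gradients of $g$ over all edges is $2d\Sigma$. Therefore
\[
\mathcal J_t:=\sum_{\mathcal P}\big(g(x)-g(x^+)-d\big)^2\le2d\Sigma-4d\Sigma+d^2|\mathcal P|\le d^2(|A|+|\HH|)-2d\Sigma .
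\]
Since $\Delta|x_1|=\1_\HH/d$, optional stopping gives $\frac{d}{dt}\E\sum_{x\in A_t}|x_1|=\E\Sigma/d$. A column with $k$ occupied sites contributes at least $(k^2-1)/4$ to this sum, and $k$ has mean $t$. Hence
\[
\int_0^T\E\mathcal J_t\,dt\le d^2|\HH|\Big(\frac{T^2}2+T-\frac{T^2-1}2\Big)=d^2|\HH|\Big(T+\frac12\Big).
\]
Each $x\in A$ with $g(x)\le1$ contributes at least $1$ to $\mathcal J_t$. Each other site of $\mathcal B_t$ contributes at least $1/(2d)$ to the total rate, which is $|\HH|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:die}]
By \eqref{e:transfer} and tameness, we may work on $\C_{N(m)}$. Put $T(t)=T_v\cap A_t$. For $t\le3m+1$, w.o.p.\ its diameter is at most $mL$, and we then view it as a subset of $\Z^d$. Let $\partial T(t)$ be the set of sites of the infinite component of $\Z^d\setminus T(t)$ at sup distance one from $T(t)$. By a theorem of Kesten \cite{K} (see also \cite{T}), this set is nearest-neighbour connected, because $T(t)$ is finite and connected.

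Call $T(t)$ \emph{sealed} if it is nonempty and none of its nearest neighbours in that infinite component is vacant. A sealed family can grow only in its holes, so it stays sealed and reaches no new level. Let $\varsigma$ be the time at which it becomes sealed.

Let $K\geq1$ be at most $\log m$, and let $\delta=1/K$. Let $\mathcal N_t$ be the number of sites of $\mathcal B_t$ within distance one of $T(t)$. Each site is within distance one of at most $3^d$ families. So $\E\mathcal N_t\le3^d\E|\mathcal B_t|/|\HH|$. For the same reason, the probability that a site within distance one of $T(t)$ is added during $(t,t+\delta]$ is at most $3^d\delta$.

Let $E_t$ be the event that $T(t)$ has diameter at most $mL$ and is not sealed, that $|\partial T(t)|>3^dK$, and that $\mathcal N_t\le K$. Call a site of $\partial T(t)$ \emph{safe} if it lies in $A_t\setminus\mathcal B_t$. Every unsafe site is within distance one of a site counted in $\mathcal N_t$. So on $E_t$ there are at most $3^dK$ unsafe sites, and at least one safe site. By connectedness, we can order the unsafe sites so that each has a neighbour in $\partial T(t)$ which is safe or comes earlier.

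Fill the vacant unsafe sites in this order, with that neighbour as parent. By (F2), the rates are at least $(2d)^{-3^dK-1}$. None of these sites joins $T_v$, so the family is then sealed. Lemma~\ref{l:surgery} with $B=K$ gives
\[
\PP(t<\varsigma\le t+\delta)\ge e^{-CK^2}\big(\PP(E_t)-C/K\big).
\]
Let $q$ be the probability to be bounded, and $t\in I=[2s+m/2,2s+m]$. W.o.p., $S_{s+m/5}\subset A_t\subset S_{s+m-1}$. If moreover $T_v$ meets level $s+m$, then $T(t)$ is not sealed and $|\partial T(t)|\ge m/5$. So $\PP(E_t)\ge q-\E\mathcal N_t/K-\negl(m)$. Integrating over $I$ and using Lemma~\ref{l:energy}, we get $1\ge\frac m2e^{-CK^2}(q-C/K)$. Take $K=c\sqrt{\log m}$ with $c$ small.
\end{proof}

\section{Loss of memory}\label{s:memory}

From now on $d=2$. An event is \emph{of type $(k,b)$} if it depends only on $k$ branches, started at given sites above level $b$ and stopped at their first visit to level $b$.

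\begin{theorem}[Loss of memory]\label{th:memory}
There is a law $\QQ$ on the choices of a parent for each site of $\Z^2$, invariant under all translations and under $x_2\mapsto-x_2$, with the following properties. For each $k$ there is $L$ such that, if $L\le R\le n$ and all starting sites and stopping levels lie in $[-n,n]^2$ and $[-n,n]$, then:
\begin{enumerate}
\item[(i)] if $\Gamma$ is of type $(k,b)$ with $b\ge R$, then $\PP(\Gamma)=(1\pm R^{-3/8})\QQ(\Gamma)\pm\negl(n)$;
\item[(ii)] if $\Gamma$ is of type $(k,b)$, and $\Gamma'$ is of type $(k,b')$ with starting levels at most $b-R$, then
\[
\QQ(\Gamma\cap\Gamma')=(1\pm R^{-3/8})\QQ(\Gamma)\QQ(\Gamma')\pm\negl(n).
\]
\end{enumerate}
\end{theorem}

By (i) and translation invariance, under $\QQ$ all branches started in $[-n,n]^2$ reach level $-n$, and w.o.p.\ they are $w$-tame until then.

Sections~\ref{s:two} and~\ref{s:one} concern the one-sided process on $\C_N$, at levels $O(N^{1/3})$.

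\subsection{Two lemmas}\label{s:two}

The first lemma is a boundary Harnack inequality. It is proved by the classical iteration for large-scale regularity, as in \cite{AL}.

\begin{lemma}\label{l:harnack}
Let $A$ be $(a,w)$-good and $0\le z_1\le a-w^5$. Set $f=G_A(z,\cdot)/g_A$. If $y,y'\in A$ are neighbours of a vacant site $x$, then $|f(y)-f(y')|\le Cw^8|x-z|^{-19/10}$.
\end{lemma}

\begin{proof}
Put $g=g_A$, $r=a-z_1$ and $j=\lfloor a-w\rfloor$. Let $Q_\rho$ be the box of radius $\rho$ around $x$. Call $F$ \emph{admissible} in $Q_\rho$ if it vanishes outside $A$ and is harmonic in $A\cap Q_\rho$. Both $g$ and $G_A(z,\cdot)$ are admissible in $Q_{r/2}$.

Let $F$ be admissible in $Q_\rho$ with $|F|\le1$ there, where $w/\theta^2\le\rho\le r/2$ and $\theta\le1/8$. The function $|F|$ is subharmonic and vanishes above level $a+w$. By the gambler's ruin estimate, $|F|\le Cw/\rho$ on $Q_{3\rho/4}\cap\{\xi_1\ge j\}$. Let $F_0$ be harmonic in $Q_{\rho/2}\cap\{\xi_1<j\}$, equal to $0$ on level $j$ and to $F$ on the rest of the boundary. Then $|F-F_0|\le Cw/\rho$ in this half-box. Extend $F_0$ by odd reflection. The difference estimates for harmonic functions give $F_0(\xi)=2\beta(j-\xi_1)+O(\theta^2)$ on $Q_{\theta\rho}$, for some $|\beta|\le C/\rho$. With \eqref{e:rates}, we obtain
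\[
\max_{Q_{\theta\rho}}|F-\beta g|\le C\theta^2 .
\]
Fix $\theta$ with $C\theta^2\le\theta^{19/10}$. Since $F-\beta g$ is again admissible, we can iterate, starting from $G_A(z,\cdot)$ in $Q_{r/2}$. By \eqref{e:green}, this function is at most $Cr^2/|x-z|^2$ there. We find $\beta$ such that $F=G_A(z,\cdot)-\beta g$ satisfies
\[
M:=\max_{Q_{w^4}}|F|\le C(w^4/r)^{19/10}\,r^2/|x-z|^2\le Cw^8|x-z|^{-19/10}.
\]
Run a walk from $y$ until it leaves $A$, reaches $S_{a-w}$, or reaches the boundary of $Q_{w^4}$. The second outcome has probability at most $g(y)$, because $g$ is superharmonic in $A$ and $g\ge1$ on $S_{a-w}$. The third requires about $w^4$ steps in a layer of width $2w$. Its probability is at most $Ce^{-cw^2}\le4^{-3w}\le g(y)$, by goodness and (F2). Hence $|F(y)|\le2Mg(y)$, that is, $|f(y)-\beta|\le2M$. The same holds for $y'$.
\end{proof}

The second lemma compares the process with one that receives an extra particle at once.

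\begin{lemma}\label{l:insert}
Let $A$ be $(a,w)$-flat, and let $x$ be a vacant neighbour of $A$. Let $\Omega\in[0,1]$ be a function of the parents of the sites outside $A\cup\{x\}$. Let $\mathbf E$ refer to the process started from $A\cup\{x\}$, and $\mathbf E'$ to the same process with an extra particle released from $x$ at time $0$. Then
\[
\lambda_A(x)\,\mathbf E'[\Omega]\le L\,\mathbf E[\Omega]+\negl(N).
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the Poisson process of pairs (time, walk). Let $\Xi$ be the set of walks that first leave $A$ at $x$. Its intensity per unit time is $\lambda_A(x)$. By the Markov property, the left side equals $\int_\Xi\mathbf E[\Omega(\omega+(0,\xi))]\,d\xi$.

By Proposition~\ref{p:flat}(a) and \eqref{e:rates}, there is a power $w_1$ of $\log N$ such that, w.o.p., particles visit each site outside $A$ at rate at most $w_1$ until time $1$. Put $\delta=1/w_1$. Among the particles emitted in $[0,\delta]$, let $J$ be the smallest set that contains $\xi$ and every particle that visits, before settling, a site created by a member of $J$. As long as the rate bound holds, $|J|$ is dominated by a Yule process of rate $w_1$ run for time $\delta$. So $|J|\le\log^2N$ w.o.p.

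For $s\in(0,\delta)$, delay the particles of $J$ by the map $t\mapsto s+(1-s/\delta)t$, and leave the others alone. Every particle still comes after the creators of the sites it crosses. So every particle settles through the same edge, and $\Omega$ is unchanged. The set $J$ is unchanged as well, so the transformation of $\omega$ is injective. Its Jacobian is $(1-s/\delta)^{|J|-1}$. Hence
\[
\mathbf E\big[\Omega(\omega+(s,\xi))\big]\ge\mathbf E\big[\Omega(\omega+(0,\xi))(1-s/\delta)^{|J|-1}\big].
\]
Integrate over $s$ and $\xi$. On the right, the integral in $s$ equals $\delta/|J|$. On the left, the Mecke formula gives $\mathbf E[\Omega\,n_\Xi]$, where $n_\Xi$ is the number of walks of $\Xi$ emitted in $[0,\delta]$. This is a Poisson variable of mean at most $Cw$, so it is at most $L$ w.o.p.
\end{proof}

\subsection{The effect of one particle}\label{s:one}

Fix an event $\Gamma$ of type $(k,b)$, with starting levels at most $N^{1/3}$. Assume that on $\Gamma$ the $k$ branches are $w_1$-tame, for a given power $w_1$ of $\log N$, and end at prescribed sites $y^1,\dots,y^k$. A \emph{state} $\eta$ is an aggregate together with the parents of its sites above level $b$. Let $V(\eta)$ be the probability of $\Gamma$ for the process started from $\eta$. Let $\K_z$ be the Markov operator that releases one particle from $z$.

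\begin{proposition}\label{p:one}
Let $w_0$ be a power of $\log N$. There is $L$ such that, if the aggregate of $\eta$ is $(a,w_0)$-good with $L\le a\le3N^{1/3}$, and if $0\le z_1\le b-L$, then
\[
\K_zV(\eta)=\big(1\pm L\rho^{-7/5}\big)V(\eta)\pm\negl(N),\qquad\text{where }\rho=\min_i|z-y^i|.
\]
\end{proposition}

\begin{proof}
Let $(\eta_t)$ be the process started from $\eta$, and $U(t)=\E[\K_zV(\eta_t)]$. Then $U(0)=\K_zV(\eta)$. At time $T=3N^{1/3}$, w.o.p.\ the starting sites are occupied and $\Gamma$ is decided. So $U(T)=V(\eta)\pm\negl(N)$, and we must bound $\int_0^T|U'|$.

\emph{Step 1: the commutator.} The generator is $\mathcal L=\sum_{z'}\mu(z')(\K_{z'}-I)$, and $\mathcal LV=0$. So
\[
U'(t)=\E[(\mathcal L\K_z-\K_z\mathcal L)V(\eta_t)].
\]
Consider a walk from a source and a walk from $z$. If they leave $A=A_t$ at different sites, their order is irrelevant. If both leave at $x$, the first one chooses the parent of $x$, and the second one continues as a fresh walk from $x$. This matters only if $x_1>b$. The walk from $z$ leaves through $e=(y,x)$ with probability $f(y)\lambda_A(e)$, where $f=G_A(z,\cdot)/g_A$. With $\bar f_x=\sum_ep(e)f(y)$, we obtain
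\begin{equation}\label{e:comm}
U'(t)=\E\sum_{x\notin A,\ x_1>b}\lambda_A(x)^2\sum_{e=(y,x)}p(e)\big(\bar f_x-f(y)\big)\,\K_xV(\eta_t+e).
\end{equation}
The aggregate is good w.o.p. Then Lemma~\ref{l:harnack} gives $|\bar f_x-f(y)|\le\kappa(x):=L|x-z|^{-19/10}$.

\emph{Step 2: removing the second particle.} Condition on $(A_s)_{s\le t}$. Let $F$ be an assignment of parents to the sites outside $A\cup\{x\}$. Let $\psi_x(F,e)$ be the probability of $\Gamma$ when these parents are given by $F$, the site $x$ uses $e$, and the parents of the sites added during $[0,t]$ are sampled as in (F1). Put
\[
\bar\psi_x(F)=\sum_ep(e)\psi_x(F,e),\qquad \Omega_x(F)=\sum_ep(e)\,|\psi_x(F,e)-\bar\psi_x(F)|.
\]
The law of $F$ does not depend on the earlier parents. So the conditional mean of $\K_xV(\eta_t+e)$ is $\mathbf E'[\psi_x(F,e)]$, in the notation of Lemma~\ref{l:insert}. The coefficients of the inner sum in \eqref{e:comm} add up to zero, so we may subtract $\bar\psi_x$. That lemma then gives
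\[
|U'(t)|\le L\,\E\sum_x\lambda_{A_t}(x)\,\kappa(x)\,\mathbf E[\Omega_x]+\negl(N).
\]
Since $\lambda_{A_t}(x)$ is the rate at which $x$ is added, integration yields
\begin{equation}\label{e:int}
\int_0^T|U'(t)|\,dt\le L\,\E\sum_{x}\kappa(x)\,\Omega_x(F_x)+\negl(N).
\end{equation}
Here $x$ ranges over the sites above level $b$ added after time $0$, and $F_x$ consists of the true parents of the sites added after $x$.

\emph{Step 3: a martingale.} Condition on all the aggregates. Reveal the parents of these sites in decreasing order of arrival time, starting from the last of the $k$ starting sites to arrive; later sites have $\Omega_x=0$. Let $x^j$ be the $j$-th site and $M_j$ the conditional probability of $\Gamma$ after step $j$. By (F1), $\Omega_{x^j}(F_{x^j})$ is the conditional mean of $|M_j-M_{j-1}|$ before step $j$. This increment vanishes unless $x^j$ lies on one of the $k$ stopped branches. That event, $I_j$, is known before step $j$. By Cauchy--Schwarz, the expectation in \eqref{e:int} is at most
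\[
\Big(\E\sum_j\frac{(M_j-M_{j-1})^2}{M_j+M_{j-1}}\Big)^{1/2}\Big(2\,\E\Big[\1_\Gamma\sum_j\kappa(x^j)^2\1_{I_j}\Big]\Big)^{1/2}.
\]
Use the inequality $(u-v)^2/(u+v)\le2(u\log(u/v)-u+v)$. The first expectation is then at most $2\E[M_0\log(1/M_0)]\le2V\log(1/V)$, where $V=V(\eta)$.

On $\Gamma$, let $x$ be $m$ steps before the end $y^i$ of a branch. Tameness gives $m\le w_1(1+x_1-b)\le w_1|x-z|$. Hence $|z-y^i|+m\le3w_1|x-z|$. So the second expectation is at most $LV\sum_{m\geq0}(\rho+m)^{-19/5}\le LV\rho^{-14/5}$.

We have obtained the bound $L\rho^{-7/5}V\sqrt{\log(1/V)}$. Either $\log(1/V)\le\log^2N$, or this bound is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{th:memory}}

Let $\PP^*_h$ be the law of the one-sided process started from $S_h$. Let $\PP_B$ be the law of the two-sided process started from an $(h,w_0)$-good set $B$. We claim that, for $L\le R\le h$ and $\Gamma$ of type $(k,h+R)$ with starting levels at most $N^{1/3}$,
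\begin{equation}\label{e:cyl}
\PP_B(\Gamma)=(1\pm LR^{-2/5})\,\PP^*_h(\Gamma)\pm\negl(N).
\end{equation}
Branches are tame w.o.p.\ under both laws, and there are at most $N^k$ choices of endpoints. So we may assume that $\Gamma$ is as in Section~\ref{s:one}. Note that the sum of $\rho^{-7/5}$, over the sites $z$ of a level at distance at least $R/2$ from level $b=h+R$, is at most $CR^{-2/5}$.

\emph{Changing the initial set.} Write $A^+=A\cup\{x_1\le0\}$. Build $B^+$ from the one-sided set $S_{h-w_0}$ by adding its sites in order of their distance to $S_{h-w_0}$ within $B^+$. All intermediate sets are good. Adding a vacant site $z$ amounts to applying $\K_z$, and the added sites lie on at most $2w_0+1$ levels. The same construction applies to $S_h$. So Proposition~\ref{p:one} gives
\[
V(B^+)=(1\pm LR^{-2/5})V(S_h)\pm\negl(N).
\]

\emph{Removing the other side.} Let $A$ be two-sided and $(a,w)$-flat, with $a\ge 4w$. The function $\theta=g_A-2(a-|x_1|)$ is harmonic in $S_{a-w}$, and bounded there by $Cw$. Let $\bar\theta$ be the bounded harmonic extension of $\theta|_\HH$ to $\{x_1\le0\}$. Let $\tilde g$ equal $g_A$ on $\{x_1\ge0\}$ and $2a+\bar\theta$ on $\{x_1\le0\}$. It is bounded, it vanishes outside $A^+$, and in $A^+$
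\[
-\Delta\tilde g=\tfrac12\1_\HH+\nu,\qquad \nu(z)=\tfrac14(\theta-\bar\theta)(-1,z_2)\,\1_\HH(z).
\]
Thus $\tilde g=G_{A^+}(\frac12\1_\HH+\nu)$. The function $\theta-\bar\theta$ vanishes on $\HH$, and is harmonic and bounded by $Cw$ between levels $-a+w$ and $0$. So $|\nu|\le Cw/a$.

Now let $\eta_t$ be the state $A_t^+$, with its parents, under $\PP_B$. By the formula for $\tilde g$, its jump rates are those of $\mathcal L+\sum_z\nu(z)(\K_z-I)$, where $\nu$ depends on $A_t$. Since $\mathcal LV=0$, Proposition~\ref{p:one} gives
\[
\Big|\frac d{dt}\E_BV(\eta_t)\Big|\le\frac{LR^{-2/5}}{h+t}\,\E_BV(\eta_t)+\negl(N),\qquad t\le3N^{1/3}.
\]
At the final time, $V(\eta_t)=\1_\Gamma$ w.o.p. Gronwall's lemma proves \eqref{e:cyl}.

\emph{Back to $\Z^2$.} Let $\Gamma,\Gamma'$ be as in (ii), with $b\ge R$ and $b'\geq0$. Take $N=N(n)$ and $h=b-\lfloor R/2\rfloor$. At time $2h$, w.o.p.\ the aggregate on $\C_N$ is good and $\Gamma'$ is decided. By \eqref{e:transfer}, \eqref{e:cyl} and the Markov property,
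\begin{equation}\label{e:plane}
\PP(\Gamma\cap\Gamma')=(1\pm LR^{-2/5})\,\PP^*_h(\Gamma)\,\PP(\Gamma')\pm\negl(n).
\end{equation}
The factor $\PP^*_h(\Gamma)$ does not change when $\Gamma$ and $h$ are shifted together.

For any $\Gamma$ as in the theorem, let $\PP_s(\Gamma)$ be the probability of $\Gamma$ shifted up by $s$ levels. Let $m\ge n$ and $s,s'\in[2m,4m]$. Apply \eqref{e:plane} with parameter $5m$, with $R=m$ and with $\Gamma'$ trivial. This gives $\PP_{s'}(\Gamma)=(1\pm L(m)m^{-2/5})\PP_s(\Gamma)\pm\negl(m)$. These errors are summable along $m=2^jn$. So $\PP_s(\Gamma)$ has a limit $\QQ(\Gamma)$, uniformly in $\Gamma$, and
\[
\PP_{2n}(\Gamma)=(1\pm Ln^{-2/5})\QQ(\Gamma)\pm\negl(n).
\]
As $k$ is arbitrary, this defines $\QQ$, with the required invariances. For (i), compare $\PP(\Gamma)$ and $\PP_{2n}(\Gamma)$ with the same $\PP^*_h(\Gamma)$. For (ii), apply \eqref{e:plane} to the events shifted by $2n$. Finally, $LR^{-2/5}\le R^{-3/8}$ once $R$ exceeds a large power of $\log n$. \qed

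\section{Convergence of finitely many branches}\label{s:clt}

We work under $\QQ$ unless stated otherwise. For $a\ge b$, let $\Phi_{a,b}(y)$ be the value of $X_b$ for the branch of $(a,y)$. The variable $\xi_\ell=\Phi_{\ell,0}(0)$ is symmetric. For every $m\ge\ell$, tameness gives $|\xi_\ell|\le m^2$ except with probability $\negl(m)$. So negligible events contribute negligibly to moments.

\begin{proposition}\label{p:clt}
There is $\sigma\in(0,\infty)$ with the following property. Take $k$ branches whose starting points converge after rescaling as in Theorem~\ref{th:web}. Then their paths converge jointly in law, locally uniformly, to coalescing standard Brownian motions.
\end{proposition}

\subsection{Cutting a branch}

Two branches that meet coincide afterwards. After its last visit to level $a$, a branch stopped at level $b<a$ crosses the strip between these levels. Planarity therefore gives the following \emph{ordering property}: if all visits of $\gamma$ to level $a$ have smaller ordinates than all those of $\gamma'$, then $X_b(\gamma)\le X_b(\gamma')$.

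Let $L\le R\le n$ and $D=\lceil3wR\rceil$. Let $\gamma_1,\dots,\gamma_k$ start at level $a+R$ or above, and put $Y_i=X_{a+R}(\gamma_i)$ and $\Phi=\Phi_{a,b}$. All coordinates are bounded by a power of $n$. By tameness and ordering, w.o.p.
\begin{equation}\label{e:sand}
|X_a(\gamma_i)-Y_i|\le D,\qquad \Phi(y)\le X_b(\gamma_i)\le\Phi(y')\quad\text{for }y\le Y_i-D,\ y'\ge Y_i+D .
\end{equation}
Let $F\ge0$ have polynomial growth. Suppose it depends on boundedly many ordinates $X_j(\gamma_i)$ with $j\ge a+R$, and on boundedly many values of $\Phi$ at points determined by them. Summing Theorem~\ref{th:memory}(ii) over the polynomially many relevant values, we get
\begin{equation}\label{e:ind}
\E F=(1\pm R^{-3/8})\,\tilde\E F\pm\negl(n),
\end{equation}
where under $\tilde\E$ the map $\Phi$ is replaced by an independent copy. Under $\tilde\E$, the vector $(\Phi(Y_i\pm D))_i$ has the law of $(\Phi(Y_i)\pm D)_i$.

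Let $\ell=\ell_1+\ell_2$, and let $\zeta$ be the sum of independent copies of $\xi_{\ell_1}$ and $\xi_{\ell_2}$. Cutting at $a=\ell_2$, we obtain, for nondecreasing $F\ge0$ of polynomial growth and $n=\ell$,
\begin{equation}\label{e:law}
(1-R^{-3/8})\E F(\zeta-2D)-\negl(n)\le\E F(\xi_\ell)\le(1+R^{-3/8})\E F(\zeta+2D)+\negl(n).
\end{equation}
If $\ell_1<R$, this follows from \eqref{e:sand} with $Y_1=0$. Taking $F(x)=x_+^p$ and using symmetry,
\begin{equation}\label{e:mom}
\|\xi_\ell\|_p=(1\pm R^{-3/8})\|\zeta\|_p\pm5D\qquad(p\text{ even}).
\end{equation}

\subsection{Moments and covariances}

Let $c(\ell,x)=\E[\Phi_{\ell,0}(0)(\Phi_{\ell,0}(x)-x)]$.

\begin{lemma}\label{l:mom}
For every even $p$, $\|\xi_\ell\|_p\le C_p\sqrt\ell$. There is $\sigma\in[0,\infty)$ such that $\E\xi_\ell^2=\sigma^2\ell+O(\ell^{7/8})$. Finally, $|c(\ell,x)|\le C\ell^2/x^2+o(\ell)$, uniformly in $x\ne0$.
\end{lemma}

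\begin{proof}
Take $R=\lceil\ell^{1/3}\rceil$, so that $R^{-3/8}\le\ell^{-1/8}$ and $5D\le\ell^{3/8}$ for large $\ell$. Split $\ell$ into halves in \eqref{e:mom}. For $p=2$, the errors in $\|\xi_\ell\|_2/\sqrt\ell$ are summable over dyadic scales, so this ratio is bounded. For $p\ge4$, induction on $p$ gives $\E\zeta^p\le\E\xi_{\ell_1}^p+\E\xi_{\ell_2}^p+C\ell^{p/2}$. Since $2\cdot2^{-p/2}<1$, the ratio $\|\xi_\ell\|_p/\sqrt\ell$ is again bounded.

Write $v(\ell)=\E\xi_\ell^2$. For every splitting we now have $v(\ell)=v(\ell_1)+v(\ell_2)+O(\ell^{7/8})$. So $\lim_j2^{-j}v(2^j\ell)$ exists, is additive in $\ell$, and is within $O(\ell^{7/8})$ of $v(\ell)$. This defines $\sigma$.

Next we show that $|c(\ell,x)|\le C$ when $|x|=m^{100}$ with $m\ge\ell$. By Theorem~\ref{th:memory}(i), at a cost $O(m^{-3})$ in total variation, we may compute in the IDLA forest, with the branches stopped at level $\lceil m^8\rceil$. W.o.p., they move by at most $m^{4/3}$ and stay in two boxes of side $m^2$. Use Lemma~\ref{l:block} with $n\approx m^9$ and $N\approx m^{90}$. It provides a partition for which the parents in these boxes are those of the blocked system, with probability $1-O(m^{-3})$. No block meets both boxes, and the claim follows.

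For $|x|\le\ell^{100}$, write $\ell=\ell_1+R+\ell_2$ with $|\ell_1-\ell_2|\le1$. Cut the two branches at $a=\ell_2$, and let $Y,Y'$ be their ordinates at level $a+R$. Apply \eqref{e:sand} and \eqref{e:ind} to the positive and negative parts of the sum of the two displacements. The $L^2$ norm of this sum is that of $\Phi(Y)+\Phi(Y')-x$ under $\tilde\E$, up to $O(\ell^{3/8})$. Expanding the squares gives
\[
c(\ell,x)=c(\ell_1,x)+\E\,c(\ell_2,Y'-Y)+O(\ell^{7/8}).
\]
Let $\Theta(\ell,x)=\sup\{|c(\ell',x')|:\ell'\le\ell,\ |x'|\ge x\}\le C\ell$. Chebyshev's inequality gives, for $0<u<x$,
\[
\Theta(\ell,x)\le2\,\Theta(\ell/2,x-u)+C\ell^2/u^2+C\ell^{7/8}.
\]
We may assume $x\ge\sqrt\ell$. Iterate with $u=2^{-j/4}x/20$ at scale $2^{-j}\ell$, down to a scale $\ell_0\approx\ell^{1/300}$. There $\Theta(\ell_0,x/2)\le C$ by the claim. The result is $\Theta(\ell,x)\le C\ell^2/x^2+C\ell\,\ell_0^{-1/8}$.
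\end{proof}

\subsection{Identification of the limit}

We prove Proposition~\ref{p:clt}, dividing ordinates by $\sqrt n$ and allowing $\sigma=0$ for now. By \eqref{e:sand}, \eqref{e:ind} with $R=L$, and Lemma~\ref{l:mom}, each branch satisfies $\|X_a-X_b\|_4\le C\sqrt{a-b}$ for $a-b\ge n^{1/4}$. Over shorter intervals it moves by at most $Ln^{1/4}$ w.o.p. Kolmogorov's criterion gives tightness. Let $(B^1,\dots,B^k)$ be a limit point.

Let $[t,u]$ contain no starting time, and let $a>b$ be the corresponding levels. Consider the branches already started. Let $Z$ be a bounded continuous function of their rescaled positions at finitely many times before $t$. Since $\tilde\E[\Phi(Y_i+D)-\Phi(Y_i-D)]=2D=o(\sqrt n)$, formulas \eqref{e:sand} and \eqref{e:ind} apply as follows. We may replace $X_b(\gamma_i)-X_a(\gamma_i)$ by $\Phi(Y_i)-Y_i$, with $\Phi$ independent of $Z$ and of the $Y_i$, without changing the limit in law. Fourth moments are bounded. So Lemma~\ref{l:mom} gives, for $\delta^i=B^i_u-B^i_t$,
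\[
\E[Z\delta^i]=0,\qquad\E\big[Z\big((\delta^i)^2-\sigma^2(u-t)\big)\big]=0,
\]
\[
|\E[Z\delta^i\delta^j]|\le C(u-t)\,\E\Big[|Z|\min\Big(1,\frac{u-t}{(B^i_t-B^j_t)^2}\Big)\Big].
\]
Thus the $B^i$ are Brownian motions of variance $\sigma^2$ in their joint filtration. Letting $u\downarrow t$ shows that $d\langle B^i,B^j\rangle=0$ on $\{B^i\ne B^j\}$. By \eqref{e:sand}, the martingale $B^i-B^j$ never changes sign, so it is absorbed at $0$. Applying L\'evy's theorem between successive starting and meeting times identifies coalescing Brownian motions.

\subsection{The variance is positive}

Put $s(\ell)=\|\xi_\ell\|_2$. By Theorem~\ref{th:memory}(i), in the IDLA forest the branch of $(2\ell,0)$ first meets level $\ell$ within distance $2s(\ell)$ of the axis, with probability at least $1/2$. A union bound and Proposition~\ref{p:die} give
\begin{equation}\label{e:low}
s(\ell)\ge c\sqrt{\log\ell}\qquad\text{for large }\ell.
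\end{equation}
Suppose that $\sigma=0$, so that $s(\ell)=O(\ell^{7/16})$. We contradict \eqref{e:low} in three steps. Throughout, $R=L(\ell)$.

\emph{Step 1.} By \eqref{e:mom}, for large $\ell$,
\begin{equation}\label{e:grow}
s(2\ell)\ge1.41\,s(\ell)-5D,
\end{equation}
where $D$ is at most a power of $\log\ell$, and we replace it by that power. If $s(\ell)>500D$ for some large $\ell$, then $s$ is multiplied by at least $1.4$ at every later doubling. This is impossible, because $2^{7/16}<1.4$. Hence $s(\ell)\le500D$.

\emph{Step 2.} Let $\theta\ge0$ and $q=\QQ(\xi_\ell>\theta+2D+10s(\ell))\le0.01$. The sum of two independent copies of $\xi_\ell$ exceeds $\theta+2D$ with probability at least $2\cdot0.99\,q-q^2$. So \eqref{e:law} and Step 1 give
\[
\QQ(\xi_{2\ell}>\theta)\ge1.9\,\QQ(\xi_\ell>\theta+L)-\negl(\ell).
\]
Iterate this $\lceil\log^2\ell\rceil$ times. Since the last probability is at most $1$, we obtain $|\xi_\ell|\le L$ w.o.p.

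\emph{Step 3.} We now improve \eqref{e:sand}, for the branch of $(2\ell,0)$ cut at $a=\ell$. Let $D'=\lfloor(\log\ell)^{1/4}\rfloor$. Consider the branch of a given site of level $a+R$ or $a$. Apply Step 2 and tameness with parameter $R$. Except with probability $\negl(R)$, all its visits to level $a$ before it reaches level $a-R$ are within $L(R)<D'/3$ of its initial ordinate. By tameness with parameter $\ell$, w.o.p.\ there is no later visit.

By Step 2, $|Y_1|\le L(\ell)$ w.o.p., so a union bound over $L(\ell)$ sites suffices. Therefore the inequalities \eqref{e:sand} hold with $D'$ in place of $D$, for $y=Y_1-D'$ and $y'=Y_1+D'$, except with a probability smaller than any power of $1/\log\ell$. All the variables involved are at most $L(\ell)$ w.o.p., so this exceptional event contributes $o(1)$ to second moments. Thus \eqref{e:grow} holds with $D'$. As in Step 1, we get $s(\ell)\le500D'$, which contradicts \eqref{e:low}. Proposition~\ref{p:clt} is proved. \qed

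\section{Proofs of Theorems \ref{th:web} and \ref{th:tail}}\label{s:web}

Proposition~\ref{p:clt} does not say that branches which merge in the limit really merge. Define
\[
Z_t(x)=\Phi_{t,0}(x)-\Phi_{t,0}(0),\qquad u(x,t)=\QQ(Z_t(x)\ne0),\qquad q(t)=u(1,t).
\]
The function $u$ is nonincreasing in $t$, and $u(x,t)\le x\,q(t)$ for $x\geq1$.

\begin{proposition}\label{p:coal}
For all $t\ge1$, $q(t)\le C/\sqrt t$.
\end{proposition}

We first deduce the two theorems, and then prove the proposition.

\subsection{The two theorems}

We work under $\PP$. Apply Theorem~\ref{th:memory}(i) with $b=R=\lceil n^{1/4}\rceil$. Below that level a branch moves by at most $Ln^{1/4}$ w.o.p. So Proposition~\ref{p:clt} holds in the IDLA forest, for the frozen paths.

\begin{proof}[Proof of Theorem~\ref{th:tail}]
By Lemma~\ref{l:mom}, the same comparison and tameness, the probability that the branch of $(n,0)$ moves by more than $n^{1/2+\eps}$ is negligible. The Borel--Cantelli lemma gives the first item.

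The root of $(n,0)$ is within $C\sqrt n$ of the origin with probability at least $1/2$. Translation invariance gives the lower bound in the second item. For the upper bound, each value of $\Phi_{n,0}$ has a largest preimage $y$, and then $\Phi_{n,0}(y)\ne\Phi_{n,0}(y+1)$. By mass transport and Theorem~\ref{th:memory}(i),
\[
\PP(T_0\text{ meets level }n)\le\PP\big(\Phi_{n,0}(0)\ne\Phi_{n,0}(1)\big)\le2q(\lfloor n/2\rfloor)+\negl(n).
\]
We conclude with \eqref{e:height} and Proposition~\ref{p:coal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:web}]
Finite families of paths converge by Proposition~\ref{p:clt}, and $\mathcal W$ is the limit of its finite subfamilies. So it suffices to approximate all of $\mathcal W_n$, with high probability, by the paths from a finite set of rescaled points that does not depend on $n$.

Because of the compactification in \cite{FINR}, it is enough to approximate within $O(\eps)$ the paths started in a large window $[0,Tn]\times[-T\sqrt n,T\sqrt n]$. Indeed, a branch started higher continues as the branch of a site of level $\lfloor Tn\rfloor$, and branches started far away stay far away by ordering. For the same reason, with high probability the branches of the window stay within ordinates $\pm2T\sqrt n$.

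Let $a_i=\lfloor i\eta n\rfloor$. Consider the branches started on these levels at ordinates spaced by $\eps\sqrt n/8$. By Proposition~\ref{p:clt}, for small $\eta$ and large $n$, with high probability none of them moves by $\eps\sqrt n/8$ during its first $5\eta n$ levels. By ordering, no branch of the window then moves by more than $\eps\sqrt n$ over $3\eta n$ consecutive levels. Fix such an $\eta$.

The \emph{skeleton} consists of the branches started on the levels $a_i\le(T+1)n$, at the multiples of $\lfloor\delta\sqrt n\rfloor$ in $[-3T\sqrt n,3T\sqrt n]$. Fix $i\ge3$, $R=L$ and $\Phi=\Phi_{a_{i-1},a_{i-2}}$. For an ordinate $j$, let $j^-\le j-D$ and $j^+\ge j+D$ be the nearest such multiples. Call $j$ \emph{exposed} if $\Phi(j^-)\ne\Phi(j^+)$. By \eqref{e:sand}, a branch whose ordinate at level $a_{i-1}+R$ is not exposed has merged with a skeleton branch by level $a_{i-2}$.

Let $Y(y)=\Phi_{a_i,a_{i-1}+R}(y)$ for $|y|\le2T\sqrt n$. Each value of $Y$ is taken at the last $y$, or at some $y$ with $Y(y)\ne Y(y+1)$. By Theorem~\ref{th:memory} and Proposition~\ref{p:coal}, the mean number of exposed values is at most
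\[
C\big(1+T\sqrt n\,q(\lfloor\eta n/2\rfloor)\big)\,\delta\sqrt n\,q(\lfloor\eta n/2\rfloor)+\negl(n)\le C(T,\eta)\,\delta+\negl(n).
\]
So for small $\delta$, with high probability, every branch of the window started between levels $a_i$ and $a_{i+1}$ merges by level $a_{i-2}$ with a skeleton branch started at level $a_{i-1}$. The two paths are then within $O(\eps)$ of each other at all times, and their starting times differ by at most $3\eta$. A branch started below level $a_3$ is within $O(\eps)$ of the nearest skeleton branch from level $a_1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:coal}}

We return to $\QQ$. Ordering and tameness give $\E|Z_t(x)|\le x+L$. Cut the two branches after $T$ levels, with $R=L$. If they have not merged yet, they will merge whenever the two branches that surround them in \eqref{e:sand} do. So \eqref{e:ind} gives, with $Z=Z_T(x)$ and any $x'$,
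\begin{align}
u(x,T+R+t)&\le2\,\E\big[\1_{Z\ne0}\,u(|Z|+2D,t)\big]+\negl(n),\label{e:A}\\
u(x,T+R+t)&\le u(x,T)-\tfrac12\big(1-u(x',t)\big)\,\QQ(0<|Z|\le x'-2D)+\negl(n).\label{e:B}
\end{align}
By Proposition~\ref{p:clt}, $Z_{Kx^2}(x)/x$ converges as $x\to\infty$ to the value at time $K$ of a nondegenerate Brownian motion started at $1$ and absorbed at $0$. Its first absolute moment is bounded. So we can fix an integer $K$ such that
\begin{equation}\label{e:contr}
\E\sqrt{|Z_{Kx^2}(x)|}\le\tfrac14\sqrt x\qquad\text{for all large }x.
\end{equation}

\emph{Step 1: $1-u(x,x^3)\ge e^{-L(x)}$ for large $x$.} Use the parameter $x$, and let $m=100D$. Put $x_0=x$ and $x_{j+1}=\lceil x_j/2\rceil$, until $x_J\le m$. Put $t_J=0$ and $t_j=t_{j+1}+R+Kx_j^2$. By \eqref{e:contr}, two branches at distance $x_j$ are within $x_j/4$ of each other after $Kx_j^2$ levels, with probability at least $1/2$. They are then surrounded by two branches at distance $x_{j+1}$. Hence
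\[
\QQ(|Z_{t_j}(x_j)|\le m)\ge\tfrac14\,\QQ(|Z_{t_{j+1}}(x_{j+1})|\le m)-\negl(x).
\]
It follows that $\QQ(|Z_{t_0}(x)|\le m)\ge x^{-3}$, where $t_0\le Cx^2$. By tameness and the pigeonhole principle, both branches end in some fixed interval of length $2m$ with probability at least $x^{-7}$. Translate this interval to $I=\{x\}\times[-m,m]$, and call $\Gamma$ the translated event, intersected with tameness. It depends on the parents of finitely many sites above level $x$. By Theorem~\ref{th:memory}(i), $\PP(\Gamma)\ge x^{-7}/2$.

At time $t=2(x-w-1)$, w.o.p.\ the aggregate lies between $S_{x-2w-1}$ and $S_{x-1}$ at all ordinates in $[-x^2,x^2]$. Fill the vacant sites of the segment from $(x-2w-1,0)$ to $(x,0)$ in order. Then fill $I$ from its center outwards. Each site takes the preceding one as its parent. These are at most $L$ edges. Their rates are at least $e^{-L}$ by (F2), since $g\ge x^{-2}$ at the bottom of the segment by the gambler's ruin estimate. By translation invariance, one of these sites is added in $(t,t+x^{-8}]$ with probability at most $(2m+1)x^{-8}$.

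Apply Lemma~\ref{l:surgery} with $\delta=x^{-8}$ and $B=\log^2x$, on a cylinder whose width tends to infinity. With $\PP$-probability at least $e^{-L(x)}$, the event $\Gamma$ holds and all branches entering $I$ go to $(x-1,0)$. So the two branches have merged by level $x-1$.

To return to $\QQ$, use Theorem~\ref{th:memory}(i) with $R=x-1$ and the much larger parameter $n=\lceil\exp(x^c)\rceil$. This is allowed when $c$ is small. The additive error is then much smaller than $e^{-L(x)}$.

\emph{Step 2: $q(n)$ is smaller than any power of $1/\log n$.} Let $x'=\lfloor\exp((\log n)^c)\rfloor$. For small $c$, Step 1 gives $1-u(x',x'^3)\ge n^{-1/4}$. By \eqref{e:B} and Markov's inequality, for $T\le n$,
\[
q(T+\lceil n^{1/4}\rceil)\le q(T)-\tfrac12n^{-1/4}\big(q(T)-L/x'\big)+\negl(n).
\]
After $\lceil\sqrt n\,\rceil$ iterations, we get $q(n)\le L/x'+\negl(n)$.

\emph{Step 3: there is $M$ such that $u(x,t)\le M\sqrt x\,t^{-1/4}$ for all $x,t\ge1$.} We use induction on $t$, with parameter $n=t$. Take $M$ large, with $M^4\ge4K$. The bound is trivial if $t\le M^4$ or $x\ge\sqrt t/M^2$. Otherwise, we claim that some $T\le t/4$ satisfies
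\[
\E\big[\1_{Z\ne0}\sqrt{|Z|+2D}\,\big]\le\tfrac13\sqrt x,\qquad Z=Z_T(x).
\]
If $x\ge400D$, take $T=Kx^2$ and use \eqref{e:contr}. If $x<400D$, take $T=\lfloor t/4\rfloor$. By Cauchy--Schwarz the left side is then at most $\sqrt{x\,q(T)L}$, and Step 2 applies. Now \eqref{e:A} and the induction hypothesis give
\[
u(x,t)\le\tfrac23\,2^{1/4}M\sqrt x\,t^{-1/4}+\negl(t)\le M\sqrt x\,t^{-1/4}.
\]

\emph{Step 4: the sharp bound.} Let $Q(t)=\sqrt t\,q(t)$, $\gamma(t)=\E|Z_t(1)|\ge1$ and $T=\lfloor t/2\rfloor$. By \eqref{e:A}, Step 3 and Cauchy--Schwarz,
\[
q(t)\le Ct^{-1/4}\sqrt{q(T)\big(\gamma(T)+2Dq(T)\big)}+\negl(t).
\]
Here $Dq(T)\le1$ by Step 2. So $Q(t)\le C\sqrt{Q(T)\gamma(T)}+C$, and therefore
\begin{equation}\label{e:Q}
Q(t)\le C\max_{t'\le t}\gamma(t').
\end{equation}
Since $\gamma(t)\le L$, we first get $q(t)\le L/\sqrt t$. Now cut after $T$ levels with $R=\lceil t^{1/3}\rceil$. By \eqref{e:sand} and \eqref{e:ind},
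\[
\gamma(t)\le(1+t^{-1/8})\big(\gamma(T)+2Dq(T)\big)+\negl(t)\le(1+Ct^{-1/8})\,\gamma(T),
\]
because $Dq(T)\le Lt^{-1/6}$. Hence $\gamma$ is bounded, and \eqref{e:Q} concludes the proof. \qed

\appendix
\section{Appendix: Proof of Proposition \ref{p:flat}}

By (F3), it suffices to prove (a) for $A_0=S_h$ with $h\geq0$ an integer, and to prove the inner inclusion for $A_0=\emptyset$. In the latter case we set $h=-1/2$. Let $W=\log^2N$.

We use the usual random time change. Give each $x\notin A_0$ an independent standard exponential variable $\cE_x$, and add $x$ when $\int_0^t\lambda_{A_s}(x)\,ds$ reaches $\cE_x$. Put $\cE=0$ on $A_0$ and $u=\int_0^tg_{A_s}\,ds$. Then
\begin{equation}\label{e:obst}
0\le\Delta u+t\mu\le\cE\ \text{ everywhere},\qquad\Delta u+t\mu=\cE\ \text{ on }A_t,\qquad u=0\ \text{ outside }A_t.
\end{equation}
These are the odometer equations of the divisible sandpile \cite{LP}, with random capacities. A union bound over lattice animals shows that, w.o.p.,
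\begin{equation}\label{e:animal}
\text{every connected set of $j\ge W$ sites of $S_N\setminus A_0$ has total capacity at least $cj$.}
\end{equation}

\emph{Inner bound.} The idea is that of \cite{LBG}. For an integer $k\ge h$, let $\delta(x)=k+1-\hh x$ and $v=G_{S_k}(t\mu-\cE)$. By \eqref{e:obst} and the maximum principle, $u\ge v$ in $S_k$. A one-dimensional computation gives $\E v\ge d\,\delta\,(t-2(k-h))$ in $S_k$, with equality where $\delta=1$.

By \eqref{e:green}, $\max_yG_{S_k}(x,y)\le C\delta(x)$ and $\sum_{y\notin A_0}G_{S_k}(x,y)^2\le C\delta(x)^2\log N$. So Bernstein's inequality gives $|v-\E v|\le W\delta$ w.o.p., simultaneously for all $k\le N$ and all sites of levels $|x_1|\le k$. This difference does not depend on $t$. For $k=\lfloor h+t/2-W\rfloor\geq h$, we get $v>0$, and hence $S_k\subset A_t$.

\emph{Outer bound.} Let $k=\max(h,\lfloor h+t/2-W\rfloor)$. Then $S_k\subset A_t$, and $v\le CW$ where $\delta=1$. The function $\tilde u=u-v$ is harmonic in $S_k$ and equals $u$ outside. On $A_t\setminus S_k$ it satisfies $\Delta\tilde u\ge\cE-CW\1_{\hh x=k+1}$. Since $u$ is subharmonic outside $S_k$, the maximum $M$ of $\tilde u$ is attained at a site $x^*$ with $\hh{x^*}=k+1$.

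Let $r=W^3$. Run a walk $(\omega_j)$ from $x^*$ until the time $\varsigma$ at which it leaves $A_t$ or has made $r^2$ steps. It makes on average at most $Cr$ visits to $\{\hh x=k+1\}$. Let $\pi$ be the probability that it leaves $A_t$ by time $r^2$. Optional stopping gives
\[
M\pi+E\sum_{j<\varsigma}\cE_{\omega_j}\1_{\omega_j\notin S_k}\le CWr,
\]
where $E$ averages over the walk only. With probability at least some $c_1>0$, the free walk stays outside $S_k$ during $[r^2/2,r^2]$ and visits at least $r^{3/2}$ sites in that time. If $\pi<c_1/2$, then by \eqref{e:animal} the left side is at least $cr^{3/2}$, which is impossible. So $M\le CW^4$.

By \eqref{e:obst}, each $x\in A_t\setminus S_k$ has a neighbour $y$ with $u(y)\ge u(x)+\cE_x$, and then $y\in A_t$. Start from a site of $A_t$ with $\hh x=k+j+1$ and repeat this $j$ times. We obtain a self-avoiding path outside $S_k$ whose capacity is at most $M$. By \eqref{e:animal}, $j\le CW^4$. This proves (a), with some width $w_1\geq W^5$.

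\emph{Branches.} While (a) holds, all rates are at most $Cw_1$. So the probability that a given path of $j$ edges is created, edge after edge, within a given unit time interval and while (a) holds, is at most $(Cw_1)^j/j!$. Take $j=\lceil w_1^2\rceil$ and use a union bound. W.o.p., no branch gains $j$ edges in any interval $[i,i+1]$ with $i\le\sqrt N$ an integer. If $y$ is an ancestor of $x$, then (a) gives $\tau(x)-\tau(y)\le2(\hh x-\hh y)+Cw_1$. This proves (b).

For (c), follow the branch of a site of $A_t$ until it enters $S_{h+t/2-w_1}$ or $A_0$. By (b), this takes at most $L$ steps. In the second case, continue along the path given by the goodness of $A_0$. Then go straight towards $\HH$. For $w$ large enough, this reaches $S_{h+t/2-w}$ in at most $3w$ steps. \qed

\end{document}
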